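# The full range of Hubbard parameters for ultracold shielded molecules at fixed lattice depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Hubbard parameters that static or slowly modulated dipolar interactions can give shielded molecules at a fixed lattice depth and shielding core. Existing schemes tie the on-site interaction $U$ to the off-site interactions. We prove that the static value of $U$ is a ceiling, and that elliptical microwave polarization reaches every value below it without changing the tunneling or the mean dipolar coupling at any distance. The ellipse is static in a planar lattice and rotates in a cubic one. This gives $U$ of either sign with vanishing dipolar off-site couplings, which no static axially symmetric shield can do.

---

Ultracold atoms simulate the Hubbard model well because its parameters have separate controls: the lattice depth sets the tunneling $t$ [1], and a Feshbach resonance sets the on-site interaction $U$. Polar molecules add strong off-site interactions $V_{ij}$, and microwave shielding [2,3] lets two of them share a site without rapid loss. The shield, however, is a repulsive core that can be as wide as the on-site wavefunction.

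Three recent works offset this core with dipolar attraction. Pérez, Desroches, Hazzard, and Karman [4] tuned $U/t$ and the nearest-neighbor ratio $V_{\rm NN}/t$ between about $\pm10$ by varying the lattice depth together with the induced dipole moment. This uses two controls for three parameters. It also requires depths of one to six recoil energies, and they regard their calculation as only a rough guide below five. Stewart-Wiese, Dutta, and Hutson [5] tuned $U/t$ from $-10$ to $50$ using a field-linked pair, with a nearest-neighbor interaction above $10t$ in the tight-binding regime. Li *et al.* [6] tuned $U$ with the Rabi frequency and cancelled the nearest-neighbor coupling by tilting the microwave axis, which leaves the diagonal couplings. In all three, the attraction that lowers $U$ also acts between sites.

In this Letter, we remove this constraint and find the entire attainable set of $(U,V_{ij})$, at any lattice depth and non-perturbatively in the on-site interaction. We use two known tools. Microwave ellipticity tunes molecular scattering [7,8], and rotating fields average dipolar interactions in gases [9]. Reference [4] lists ellipticity and Floquet engineering as possible further controls without analyzing them. Here the ellipse is arranged so that a pair on one site feels it while pairs on different sites do not. Proofs are given in the Supplemental Material (SM).

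We consider molecules of mass $m$ in a lattice of depth $V_0$, spacing $a=532$ nm, and recoil energy $E_r=\pi^2\hbar^2/2ma^2$. The target Hamiltonian is

$$
\hat H=-t\sum_{\langle ij\rangle,\sigma}(\hat c^\dagger_{i\sigma}\hat c_{j\sigma}+{\rm h.c.})+\frac U2\sum_i\hat n_i(\hat n_i-1)+\frac12\sum_{i\ne j}V_{ij}\hat n_i\hat n_j. \tag{1}
$$

We use the interaction of Ref. [4], a fixed core of range $r_6$ plus a dipolar tail, and allow general polarization:

$$
V(\mathbf r)=\frac{\hbar^2}{m}\left[\frac{r_6^4}{r^6}+\frac{\mathbf n\cdot Q\,\mathbf n}{r^3}\right],\qquad \mathbf n=\mathbf r/r. \tag{2}
$$

Here $Q$ is a real, symmetric, traceless tensor with dimensions of length. A $\pi$ field along $z$ and a circular $\sigma$ field give the axial tensor $\ell\,{\rm diag}(1,1,-2)$, where $\ell=md_{\rm eff}^2/4\pi\epsilon_0\hbar^2$. Making the $\sigma$ field elliptical, with its minor axis at angle $\phi/2$, adds $qS(\phi)$, where

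$$
S(\phi)=\begin{pmatrix}\cos\phi&\sin\phi&0\\ \sin\phi&-\cos\phi&0\\0&0&0\end{pmatrix} \tag{3}
$$

and $q$ grows with the ellipticity.

We also follow Ref. [4] in defining the parameters. The function $U(Q)$ is the ground-state energy shift of two molecules confined to one site, which need not be harmonic. The coupling $V_{ij}(Q)$ is the matrix element of the dipolar term between Wannier densities. We call a set of parameters *attainable* if it is the time average of $U(Q(\tau))$ and $V_{ij}(Q(\tau))$ for some static or periodic $Q(\tau)$.

Our main result is that, in a cubic lattice of any fixed depth, the attainable set is exactly

$$
V_{ij}=V_{ij}(\bar Q),\qquad -\infty<U\le U(\bar Q),\qquad \bar Q\ \text{arbitrary}. \tag{4}
$$

Static fields give only its upper boundary. The reason is that $V_{ij}$ is linear in $Q$, whereas $U$ is strictly concave and unbounded below.

The protocol is explicit. For any target $u<U(\bar Q)$ and each $\phi$, exactly one $q(\phi)>0$ solves $U(\bar Q+qS(\phi))=u$. Rotate the ellipse according to

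$$
Q(\tau)=\bar Q+q(\phi)S(\phi),\qquad \frac{d\phi}{d\tau}=\Omega\,\frac{q(\phi)}{\bar q}, \tag{5}
$$

where $\bar q$ is the harmonic mean of $q(\phi)$. Then $U=u$ at every instant, and the added dipolar coupling averages to zero for every pair of sites.

In a planar lattice no modulation is needed. Let the lattice lie in the $xz$ plane, with confinement symmetric under $y\to-y$, and let $\bar Q$ share this symmetry. Set the axes of the ellipse at $45^\circ$ to the plane. The added interaction is then

$$
\frac{\hbar^2}{m}\frac{2q\,xy}{r^5}. \tag{6}
$$

It is odd under the mirror, so all of its lowest-band matrix elements vanish. A pair on one site can nevertheless deform toward the attractive directions. As $q$ increases, $U$ falls strictly monotonically from $U(\bar Q)$ to $-\infty$, while $t$ and every $V_{ij}$ stay fixed. This static scheme covers the whole attainable set of the plane.

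To compare with earlier schemes, we derive bounds for an isotropic harmonic site of frequency $\omega$ and length $a_h=\sqrt{\hbar/m\omega}$. For an axial tensor in any orientation,

$$
U>0\ \ \text{if}\ \ |\ell|\le2r_6,\qquad\quad U\ge\tfrac12\hbar\omega\ \ \text{if}\ \ \ell^4\le48r_6^4-108a_h^4. \tag{7}
$$

For any tensor, with lowest eigenvalue $\lambda_{\min}$,

$$
U\le\hbar\omega\left(0.387\,\frac{r_6^2}{a_h^2}-\frac32\right)\quad\text{if}\quad\lambda_{\min}\le-12.5\,r_6. \tag{8}
$$

Consider NaCs ($r_6=160$ nm) at $V_0=10E_r$, where tight binding is accurate and $\hbar\omega=330t$. We use the point-dipole value $V_{\rm NN}=-2\hbar^2\ell/ma^3$. Equation (7) shows that circular polarization gives $U>160t$ whenever $|V_{\rm NN}|\le15t$. At this depth the scheme of Ref. [4] therefore reaches no point of the square $|U|,|V_{\rm NN}|\le10t$. Tilting the axis still leaves a coupling above $2.5t$ whenever $U\le160t$. With ellipticity, the entire rectangle

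$$
-130t\le U\le160t,\qquad |V_{\rm NN}|\le15t \tag{9}
$$

is attainable at this one depth, with $q\le2.4\ \mu$m. For an anharmonic site the same range of $q$ provably reaches $U<-35t$, and the upper edge is the static $U$ of that site.

At $V_{ij}=0$, $q\le2.0\ \mu$m suffices. In the microwave configuration of Ref. [8], an ellipticity angle of $9.7^\circ$ gives $q=1.65\ \mu$m, so this bound corresponds to about $12^\circ$.

Equation (4) is an exact statement about the parameters of Eq. (1). Like Ref. [4], Eq. (1) omits density-assisted tunneling, three-molecule terms, and off-site couplings that decay faster than $r^{-3}$. The leading off-site terms that the ellipticity leaves behind are second order in $r_6$ for small cores, whereas the coupling forced by Eq. (7) at $U\le0$ is first order. For NaK ($r_6=22$ nm) in a plane at $10E_r$, we estimate about $0.01t$ between neighboring molecules and at most about $0.2t$ next to a doubly occupied site. For NaCs the estimates are $0.6t$ and $7t$, so the second must be kept when double occupancy is common.

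This control also extends the interaction microscope of Ref. [4], which compares hole correlations with and without off-site interactions. With circular polarization, the reference point $V_{\rm NN}=0$ pins $U$ to its bare-core value. With ellipticity, the scan can start from any smaller $U$ and proceed at constant $t$ and $U$.

We have shown that ellipticity acts as a separate control of $U$ for shielded molecules, and that no slow modulation of the dipolar interaction can enlarge the resulting parameter range. The control does not involve nuclear spin, so it preserves the SU($N$) symmetry of the model. Collisional loss and density-assisted tunneling at these ellipticities remain to be calculated.

---

# Supplemental Material

## I. One molecule in an optical lattice

We first recall how the microwaves set $Q$ [3,8]. A molecule with permanent dipole $d$ is dressed into the state

$$
c_0|0\rangle+c_\sigma e^{-i\omega_\sigma\tau}|1,\boldsymbol\epsilon\rangle+c_\pi e^{-i\omega_\pi\tau}|1,\hat{\mathbf z}\rangle,\qquad\omega_\sigma\ne\omega_\pi.
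$$

Averaging the product of its dipole components over the microwave and beat periods gives

$$
M=\tfrac23d^2c_0^2\left[c_\sigma^2\,{\rm Re}\,\boldsymbol\epsilon\boldsymbol\epsilon^\dagger+c_\pi^2\,\hat{\mathbf z}\hat{\mathbf z}^T\right].
$$

For ellipticity angle $\xi$, ${\rm Re}\,\boldsymbol\epsilon\boldsymbol\epsilon^\dagger=\frac12[{\rm diag}(1,1,0)-\sin2\xi\,S(\phi)]$. The dipolar interaction is $({\rm tr}M-3\mathbf n\cdot M\mathbf n)/4\pi\epsilon_0r^3$. With $r_d=md^2/4\pi\epsilon_0\hbar^2$, this gives

$$
\ell=\tfrac13r_dc_0^2(2c_\pi^2-c_\sigma^2),\qquad q=r_dc_0^2c_\sigma^2\sin2\xi. \tag{S1}
$$

At fixed Rabi frequencies and detunings, $\xi$ and $\phi$ do not change $\ell$. Tilting the fields supplies the other two components of $Q$ [10]. We treat $Q$ as unrestricted. In practice Eq. (S1) limits $q$, to about $5\ \mu$m for the dressing of Ref. [8].

The ellipticity changes the tensor light shift of a lattice beam with polarization $\mathbf e_L$ in proportion to $\mathbf e_L^*\cdot S(\phi)\mathbf e_L$. This vanishes for polarization along $z$ and for circular polarization in the $xy$ plane. With such beams, $V_0$ and $t$ are independent of $q$ and $\phi$.

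For the potential $V_0\sin^2(\pi x/a)$, the bottom of the band is $\varepsilon_0=V_0/2+a_0E_r$ and the tunneling is $t=(b_1-a_0)E_r/4$. Here $a_0$ and $b_1$ are the Mathieu characteristic values at parameter $V_0/4E_r$. At $V_0=10E_r$ they are $-2.15308$ and $-2.07633$. Together with $\hbar\omega=2\sqrt{V_0E_r}$, this gives

$$
\varepsilon_0=2.8469E_r,\quad t=0.01919E_r,\quad\hbar\omega=6.3246E_r,\quad a_h=95.23\ {\rm nm}. \tag{S2}
$$

## II. Two molecules in a harmonic potential

In this section lengths are in units of $a_h$, energies are in units of $\hbar\omega$, and $\rho=r_6/a_h$. The relative Hamiltonian is

$$
h=-\nabla^2+\frac{r^2}{4}+\frac{\rho^4}{r^6}+\frac{w(\mathbf n)}{r^3},\qquad w=\mathbf n\cdot Q\mathbf n, \tag{S3}
$$

and $U$ is its lowest eigenvalue minus $3/2$.

### Lower bound

On the unit sphere, $-\nabla_{\mathbf n}^2w=6w$. Also $|\nabla_{\mathbf n}w|^2=4(\mathbf n\cdot Q^2\mathbf n-w^2)$. This is four times a variance of the eigenvalues of $Q$, so it is at most $(\lambda_{\max}-\lambda_{\min})^2$.

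For real $f$, expand $\int|\nabla_{\mathbf n}f+f\nabla_{\mathbf n}w/6r|^2\,d\mathbf n\ge0$ and integrate the cross term by parts. The result is

$$
\int\left(|\nabla_{\mathbf n}f|^2+\frac wrf^2\right)d\mathbf n\ge-\frac{D^2}{r^2}\int f^2\,d\mathbf n,\qquad D=\frac{\lambda_{\max}-\lambda_{\min}}6. \tag{S4}
$$

Hence $h\ge-\partial_r^2+W$ on reduced radial functions, where $W=r^2/4+\rho^4/r^6-D^2/r^4$.

For any positive function $\chi$ and any $g$ of compact support in $(0,\infty)$,

$$
\int(g'^2+Wg^2)\,dr=\int\chi^2[(g/\chi)']^2\,dr+\int(W-\chi''/\chi)\,g^2\,dr.
$$

The choice $\chi=r^p\exp(-\alpha/2r^2-r^2/4)$ therefore gives

$$
h\ge p+\frac12+\frac{\alpha+p-p^2}{r^2}+\frac{(3-2p)\alpha-D^2}{r^4}+\frac{\rho^4-\alpha^2}{r^6}. \tag{S5}
$$

For $p=1$ and $\alpha=\rho^2$, the right side exceeds $3/2$ everywhere if $D\le\rho$. For $p=\alpha=3/2$, it equals

$$
2+\frac{3}{4r^2}-\frac{D^2}{r^4}+\frac{\rho^4-9/4}{r^6},
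$$

which is at least $2$ if $D^4\le3\rho^4-27/4$. An axial tensor has $D=|\ell|/2$, which proves Eq. (7).

For NaCs at $10E_r$, the second condition holds for $|\ell|\le387$ nm. Thus $|V_{\rm NN}|\le15.3t$ implies $U\ge164t$. For NaK, the first condition shows that $U\le0$ requires $|V_{\rm NN}|>1.7t$.

### Upper bound

Let $\mathbf e$ be a unit eigenvector of $Q$ for $\lambda_{\min}$, and take the trial function $g(r)|\mathbf n\cdot\mathbf e|^3/r$. Its angular factor has $\langle L^2\rangle=18/5$. The mean square of $\mathbf n$ is $7/9$ along $\mathbf e$ and $1/9$ along each perpendicular axis. Since $Q$ is traceless,

$$
\langle w\rangle=\tfrac23\lambda_{\min}. \tag{S6}
$$

Choose $g$ so that $\ln(r/b)$ is normally distributed under $g^2dr$, with mean zero and variance $s$. Then $\langle r^k\rangle=b^ke^{k^2s/2}$ and $\int g'^2dr=(1+1/s)e^{2s}/4b^2$. The variational principle gives

$$
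U\le\frac{e^{2s}}{b^2}\left(\frac{1+1/s}{4}+\frac{18}5\right)+\frac{e^{2s}b^2}4+\frac{\rho^4e^{18s}}{b^6}-\frac{2|\lambda_{\min}|e^{9s/2}}{3b^3}-\frac32.
$$

Setting $s=1/10$ and $b=9\rho/8$, and rounding so as to weaken the bound,

$$
U\le0.387\rho^2-\frac32+\frac{9.113-0.734\,|\lambda_{\min}|/\rho}{\rho^2}. \tag{S7}
$$

The last term is negative for $|\lambda_{\min}|\ge12.5\rho$, which proves Eq. (8).

For NaCs at $10E_r$, $\rho^2=2.823$ and Eq. (8) gives $U<-134t$. The tensor $\ell\,{\rm diag}(1,1,-2)+qS(\phi)$ has the eigenvalue $\ell-q$, so $q=12.5r_6+|\ell|$ is large enough. Together with the lower bound and Eq. (4), this proves Eq. (9).

## III. Two molecules in an optical lattice

We now allow any continuous site potential that tends to infinity at large distance. Alternatively, the molecules may move in a bounded potential inside a box with hard walls, such as one cell of the sinusoidal lattice. Let $H(Q)$ be the two-molecule Hamiltonian with the interaction (2).

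### Properties of the on-site interaction

*(i) $U(Q)$ is finite and analytic.* For every $\eta>0$,

$$
\frac{|\mathbf n\cdot Q\mathbf n|}{r^3}\le\eta\frac{r_6^4}{r^6}+\frac{\|Q\|^2}{4\eta r_6^4}. \tag{S8}
$$

So $H(Q)$ is bounded below, has a form domain independent of $Q$, and has discrete spectrum because of the confinement.

If $\Psi$ is a real ground state, then so is $|\Psi|$. The potential is locally bounded on the connected set $\mathbf r_1\ne\mathbf r_2$, so Harnack's inequality gives $|\Psi|>0$ there. Every real ground state thus has one sign, and no two can be orthogonal. The ground state is therefore unique and exchange symmetric. It describes bosons in a symmetric spin state or fermions in an antisymmetric one.

A simple isolated eigenvalue of a family of closed forms with a fixed domain, depending linearly on parameters, is analytic in those parameters [11].

*(ii) $U(Q)$ is strictly concave.* Let $Q=\beta Q_1+(1-\beta)Q_2$ with $0<\beta<1$, and let $\Psi$ be its ground state. Then

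$$
\langle H(Q)\rangle_\Psi=\beta\langle H(Q_1)\rangle_\Psi+(1-\beta)\langle H(Q_2)\rangle_\Psi,
$$

so $U(Q)\ge\beta U(Q_1)+(1-\beta)U(Q_2)$. Equality would make $\Psi$ the ground state of both $H(Q_1)$ and $H(Q_2)$. Subtracting the two Schrödinger equations and dividing by $\Psi$ would make $\mathbf n\cdot(Q_1-Q_2)\mathbf n/r^3$ constant. This forces $Q_1=Q_2$.

*(iii) $U(Q)\to-\infty$ as $\lambda_{\min}\to-\infty$.* Use the angular trial function of Sec. II. Multiply it by fixed smooth radial and center-of-mass functions, with compact support inside the site and away from $r=0$. By Eq. (S6), $U\le C_1-C_2|\lambda_{\min}|$, where $C_1$ and $C_2>0$ do not depend on $Q$.

### Cubic lattice

Let $Q(\tau)$ have mean $\bar Q$. By linearity, the mean couplings are $V_{ij}(\bar Q)$. Their long-distance form $(\hbar^2/m)\,\mathbf n\cdot\bar Q\mathbf n/R^3$ determines $\bar Q$ uniquely. By (ii) and Jensen's inequality, the mean of $U$ is at most $U(\bar Q)$. Hence nothing outside the set (4) is attainable.

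The value $U(\bar Q)$ itself is attained statically. For $u<U(\bar Q)$, consider $F(q,\phi)=U(\bar Q+qS(\phi))$. It is concave in $q$ and exceeds $u$ at $q=0$. It tends to $-\infty$ by (iii), because $\lambda_{\min}\le\|\bar Q\|-q$. So $F=u$ has exactly one positive root $q(\phi)$, and at that root concavity gives

$$
\partial_qF\le\frac{u-U(\bar Q)}{q}<0.
$$

By (i) and the implicit function theorem, $q(\phi)$ is smooth and $2\pi$-periodic. With $1/\bar q=\int_0^{2\pi}d\phi/[2\pi q(\phi)]$, the motion (5) has period $2\pi/\Omega$, and

$$
\oint[Q(\tau)-\bar Q]\,d\tau=\frac{\bar q}{\Omega}\int_0^{2\pi}S(\phi)\,d\phi=0. \tag{S9}
$$

This proves Eq. (4).

### Planar lattice

Let $P={\rm diag}(1,-1,1)$, and assume the confinement is invariant under $P$. Then $U(PQP)=U(Q)$. Every lowest-band Wannier function is even in $y$. Reflecting both molecules shows that $Q_{xy}$ and $Q_{yz}$ drop out of every matrix element $\langle w_iw_j|\,\mathbf n\cdot Q\mathbf n/r^3\,|w_kw_l\rangle$, taken as usual as a principal value.

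The couplings therefore depend only on the even part $(Q+PQP)/2$. Their long-distance form determines this part.

Now take $\bar Q=P\bar QP$. The function $U(\bar Q+qS(\pi/2))$ is even in $q$, strictly concave, and unbounded below. It thus maps $q\ge0$ one-to-one onto $(-\infty,U(\bar Q)]$.

Conversely, suppose a protocol has a mean tensor $Q'$ with even part $\bar Q$. Its mean $U$ is at most

$$
U(Q')=\tfrac12[U(Q')+U(PQ'P)]\le U(\bar Q).
$$

The static scheme therefore covers the whole attainable set.

This monotonicity does not depend on isolating one site. Properties (i)–(iii) also hold when the box contains a whole finite planar lattice, of any depth. At $\bar Q=0$, the exact two-molecule energy shift in that lattice starts positive, decreases strictly with $q$, and crosses zero exactly once.

### Anharmonic sites

Suppose the site potential lies between the sinusoidal lattice potential and its harmonic approximation. The pair energy is then at most the harmonic one, and the one-molecule energy is at least $3\varepsilon_0$. Hence

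$$
U\le U_{\rm harm}+3\hbar\omega-6\varepsilon_0. \tag{S10}
$$

At $10E_r$ the added term is below $0.300\hbar\omega$. Equation (8) then gives $U<-35t$ for every species with $r_6\le160$ nm.

## IV. Dipolar interactions

In this section we use point-dipole couplings.

### Tilted axial tensors

Let the symmetry axis have components $e_1,e_2\ge0$ along two lattice directions. In units of $\hbar^2\ell/ma^3$, the two nearest-neighbor couplings are $1-3e_1^2$ and $1-3e_2^2$. One diagonal coupling is $[1-\frac32(e_1-e_2)^2]/\sqrt8$.

If both nearest-neighbor couplings have magnitude at most $1/3$, then $\sqrt2/3\le e_{1,2}\le2/3$. This gives $\frac32(e_1-e_2)^2\le1-\sqrt8/3$, so the diagonal coupling is at least $1/3$. For every orientation, therefore,

$$
\max_j|V_{ij}|\ge\frac{\hbar^2|\ell|}{3ma^3}. \tag{S11}
$$

For $|\ell|>387$ nm this exceeds $2.5t$ at $10E_r$. Equation (S11) also shows that $V_{ij}=0$ forces $\ell=0$ in any static axial scheme. The remaining repulsive core, whatever its shape, then gives $U>0$.

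### Averaging in the many-body problem

Consider Eq. (1) with the instantaneous parameters of protocol (5), for $N_m$ molecules and at most $n_{\max}$ per site. The oscillating part of the coupling at separation $\mathbf R=(X,Y,Z)$ is

$$
\frac{\hbar^2q}{m}\,{\rm Re}[e^{-i\phi}f(\mathbf R)],\qquad f(\mathbf R)=\frac{(X+iY)^2}{R^5}.
$$

We set $f(0)=0$, because $U$ is constant. By Eq. (5), this coupling equals $\hbar\,dA/d\tau$, where

$$
A(\mathbf R,\tau)=\frac{\hbar\bar q}{m\Omega}\,{\rm Re}[ie^{-i\phi}f(\mathbf R)].
$$

As for modulated contact interactions [12], we substitute $\Psi=\exp(-i\sum_{\rm pairs}A)\Psi'$. This removes the oscillating couplings exactly and leaves all occupation probabilities unchanged. Its only other effect is to multiply a hop from $j$ to $i$ by $e^{i\theta}$, with

$$
\theta={\rm Re}[ie^{-i\phi}\zeta],\qquad\zeta=\frac{\hbar\bar q}{m\Omega}\sum_kn_k\,[f(\mathbf R_i-\mathbf R_k)-f(\mathbf R_j-\mathbf R_k)]. \tag{S12}
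$$

Here $n_k$ counts the other molecules. The summand decays as $R^{-4}$, so $|\zeta|\le\Theta=Cn_{\max}\hbar\bar q/m\Omega a^3$, where $C$ is a lattice sum independent of system size.

Each molecule has six possible hops, and $|e^{i\theta}-1|\le\Theta$. The transformed Hamiltonian $H'$ and the target $\hat H$ therefore satisfy

$$
\|H'(\tau)-\hat H\|\le6N_mt\,\Theta \tag{S13}
$$

at all times. The error per molecule vanishes as $1/\Omega$, uniformly in the system size and in $U/t$.

For a cubic site and axial $\bar Q$, a quarter turn about $z$ gives $q(\phi+\pi)=q(\phi)$. The cycle average of $e^{i\theta}$ is then real and at least $1-|\zeta|^2/2$. A single other molecule gives $|\zeta|\le\sqrt{9/8}\,\hbar\bar q/m\Omega a^3$.

## V. Validation

This section concerns the physical accuracy of the model. Its numbers are estimates and are not used in the proofs above.

**Rotation rate.** The on-site pair follows its instantaneous ground state if $\hbar\Omega$ is small compared with its excitation gap, whose scale is $\hbar\omega$. That state is real and positive, so it acquires no geometric phase. With Sec. IV, the operating window is

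$$
\frac{\hbar^2q}{ma^3}\ll\hbar\Omega\ll\hbar\omega.
$$

At $10E_r$ and $q=12.5r_6$, the ratio of the two ends is $qa_h^2/a^3=0.017$ for NaK and $0.12$ for NaCs. A single neighbor changes the mean tunneling by less than 4% at $\hbar\Omega=0.5E_r$ for NaK and at $3E_r$ for NaCs. The window is thus narrow for NaCs, and interband resonances must be avoided. The planar scheme has no such restriction.

**Small cores.** For $r_6,\|Q\|\ll a_h$ and away from resonances, the standard pseudopotential [13] replaces Eq. (2) by the dipolar term plus a contact term with the exact scattering length $a_s(Q)$. In first order, every lowest-band matrix element is linear in $a_s$ and $Q$. This includes density-assisted tunneling. After the mirror cancellation or the time average, the ellipticity enters only through $a_s$, as a magnetic field does near an atomic Feshbach resonance.

**Residual off-site terms.** The interaction (6) exerts a transverse force $\mathcal F=2\hbar^2qX/mR^5$ between molecules in the plane. For harmonic sites this shifts their energy by

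$$
-\frac{\mathcal F^2}{m\omega^2}=-\frac{\hbar^2}{m}\frac{4q^2a_h^4X^2}{R^{10}}. \tag{S14}
$$

For neighbors along $x$ at $q=12.5r_6$, the shift is $-0.6t$ for NaCs and $-0.012t$ for NaK. It is 32 times smaller on the diagonal.

A doubly occupied site also carries a quadrupole moment. Expanding $V(\mathbf R+\mathbf r/2)+V(\mathbf R-\mathbf r/2)$ gives an extra coupling $-4\hbar^2q\langle xy\rangle/ma^5$ to a neighbor along $x$. For NaK, first-order perturbation theory gives $\langle xy\rangle=-\frac2{15}\sqrt{2/\pi}\,qa_h$, and the coupling is at most about $0.2t$. For NaCs, the trial state of Sec. II has $\langle xy\rangle=-\langle r^2\rangle/3$, and the coupling is about $7t$. Terms of both kinds also occur in the rotating and axial schemes.

**Polarization-dependent core.** The real core is nearly isotropic [8] but varies with $Q$. Suppose its coefficient is continuous in $\mathbf n$ and $Q$ and lies between two positive constants. Then $U$ remains continuous, and the upper bounds hold with the largest $r_6$. By the intermediate value theorem, every $U$ below the starting value is still reached: statically in the plane, and as a cycle average at constant $q$ in the cubic lattice. The uniqueness of $q$ and the ceiling in Eq. (4) use the fixed core.

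**Effects not treated.** For the dressing of Ref. [8], a free-space bound state appears at $q\approx1.65\ \mu$m. The NaCs pair near $U=0$ may therefore be field-linked, as in Refs. [5,6], and we have not calculated its lifetime. We have also not treated triple occupancy or non-additive forces [14]. For molecules with several spin states, Eq. (1) further requires the lowest exchange-antisymmetric on-site state to lie well above the ground state on the scale of $t$. Property (i) shows that this gap is positive but does not give its size.
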